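\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Alg{\mathop{\rm Alg}}
\newcommand\Map{\mathop{\rm Map}}
\newcommand\Pos{\mathop{\rm Pos}}
\newcommand\cl[1]{{\mathcal{#1}}}
\newcommand\Mmax{{\mathcal{M}}_{max}}
\newcommand\eps{\varepsilon}
\newcommand\prend{$\diamondsuit$\hfill\bigskip}

\begin{document}

\title{Positivity and synthesis for masa-bimodules of finite width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction and preliminaries}

Operator synthesis goes back to Arveson \cite{a}, who showed that a
lattice generated by finitely many commuting nests is synthetic. Todorov
\cite{t} and, independently, Shulman and Turowska \cite{st} extended this
theorem to masa-bimodules. In this note we give a short proof of the
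extension which assumes nothing from the theory of synthesis. We begin
with the terminology of \cite{e} and \cite{t}.

Let $\cl H_1$ and $\cl H_2$ be separable complex Hilbert spaces. A
\textbf{subspace map} $\varphi$ sends projections on $\cl H_1$ to
projections on $\cl H_2$, and preserves $0$ and arbitrary suprema. It
determines the space
$$
\Mmax(\varphi)=\{T\in\cl B(\cl H_1,\cl H_2) : \varphi(P)^{\perp}TP=0
\mbox{ for all projections } P\}.
$$
Erdos \cite{e} associates with $\varphi$ two semi-lattices of projections,
$\cl S_{1\varphi}$ on $\cl H_1$ and $\cl S_{2\varphi}$ on $\cl H_2$. We
need to know only that the conditions $\varphi(P)^{\perp}TP=0$ with
$P\in\cl S_{1\varphi}$ already define $\Mmax(\varphi)$. When the
semi-lattices are chains (that is, totally ordered), $\varphi$ is called a
\textbf{nest map}. Every subspace $\cl U\subseteq\cl B(\cl H_1,\cl H_2)$
gives rise to a subspace map $\Map\cl U$, whose value at $P$ is the
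projection onto the closed linear span of $\cl UP\cl H_1$. Clearly
$\cl U\subseteq\Mmax(\Map\cl U)$.

\begin{definition}\label{d_fw}
A subspace map $\varphi$ has \textbf{finite width} if it is the map of
$\Mmax(\chi_1)\cap\dots\cap\Mmax(\chi_n)$ for some nest maps
$\chi_1,\dots,\chi_n$ whose respective semi-lattices commute.
\end{definition}

In this situation $\varphi(P)\leq\chi_k(P)$ for all $P$ and $k$. Hence, if
$\varphi(E)^{\perp}TE=0$ for all $E$ in
$\Sigma=\cl S_{1\chi_1}\cup\dots\cup\cl S_{1\chi_n}$, then $T$ lies in
every $\Mmax(\chi_k)$, and therefore in $\Mmax(\varphi)$. Thus
\begin{equation}\label{eq_fw}
\Mmax(\varphi)=\{T : \varphi(E)^{\perp}TE=0 \mbox{ for all } E\in\Sigma\},
\end{equation}
where $\Sigma$ is a union of $n$ chains. This is the only consequence of
Definition \ref{d_fw} that will be used.

A \textbf{masa-bimodule} is a subspace
$\cl U\subseteq\cl B(\cl H_1,\cl H_2)$ with
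$\cl D_2\cl U\cl D_1\subseteq\cl U$, where $\cl D_i$ is a maximal abelian
selfadjoint algebra (masa) on $\cl H_i$. The map $\varphi$ is
\textbf{synthetic} if $\Mmax(\varphi)$ is the only weak*-closed
masa-bimodule whose map is $\varphi$. For a set $\cl L$ of projections on
a Hilbert space, $\cl L'$ denotes its commutant and $\Alg\cl L$ the algebra
of all $T$ with $E^{\perp}TE=0$ for every $E\in\cl L$.

The earlier proofs of synthesis for maps of finite width rest on the
theory of the smallest weak*-closed masa-bimodule with a given map. The one
in \cite{t} also uses the support theorem of \cite{eks}, Arveson's
pseudointegral operators, and the synthesis of nest maps \cite{ep} and of
ortho-maps \cite{kt}; it then runs two inductions, one of them over
intersections of finite width maps with ortho-maps. Shulman and Turowska
\cite{st} avoid pseudointegral operators, and obtain the result through an
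inverse image theorem based on measurable sections. Eleftherakis and
Todorov \cite{et} use Schur idempotents, together with the existence and
monotonicity of the smallest bimodule, to prove the stronger statement that
the union of a synthetic set and a set of finite width is synthetic.

We work instead with operators on $L^2$ which send non-negative functions
to non-negative functions. A step function estimate shows that a
weak*-closed masa-bimodule with map $\varphi$ contains all such operators
from $\Mmax(\varphi)$. A single induction shows that they span
$\Mmax(\varphi)$ when $\varphi$ has finite width. Supports, marginally null
sets, measures on product spaces and the smallest bimodule do not appear.
The tools are the Hahn--Banach, Banach--Alaoglu and bicommutant theorems,
conditional expectation, and the representation of a masa as a
multiplication algebra.

Several of the underlying ideas are old. Positivity preserving operators
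are close relatives of pseudointegral operators (see \cite{s}), and Lemmas
\ref{l_pos} and \ref{l_alg} are, in substance, Arveson's theorems on the
minimal algebra and on finite width lattices; what we offer is their
proofs. The estimate in Lemma \ref{l_pos} is an operator form of Wiener's
local inversion argument. Lemma \ref{l_diag} is the commutant computation
familiar from Jones' basic construction \cite{j}. The splitting of an
operator into corners and a diagonal part is due to Arveson, and is used in
\cite{t} and \cite{et}. Here we average over all the nests at once and
apply the inductive hypothesis to the corners alone, which is why one
induction is enough. The passage to $\cl H_1\oplus\cl H_2$ is a standard
device, used for instance in \cite[Theorem 3.1]{st}.

\section{The main result}

\begin{theorem}[\cite{t}, \cite{st}]\label{th_main}
Let $\cl U\subseteq\cl B(\cl H_1,\cl H_2)$ be a weak*-closed masa-bimodule
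whose map $\varphi$ has finite width. Then $\cl U=\Mmax(\varphi)$. In other
words, every map of finite width is synthetic.
\end{theorem}

In the three lemmas below, $(X,m)$ is a probability space,
$\cl H=L^2(X,m)$, and $\cl D$ is the multiplication masa on $\cl H$. We
write $P(\alpha)$ for multiplication by the characteristic function of
$\alpha$. An operator $T\in\cl B(\cl H)$ is \textbf{positivity preserving}
if $Tf\geq 0$ whenever $f\geq 0$; equivalently, if $(Tf,g)\geq 0$ whenever
$f,g\geq 0$. Products and adjoints of such operators are positivity
preserving, and so are the projections in $\cl D$. For
$\cl X\subseteq\cl B(\cl H)$, let $\Pos\cl X$ be the weak*-closed linear
span of the positivity preserving operators in $\cl X$.

\begin{lemma}\label{l_pos}
Let $\cl U\subseteq\cl B(\cl H)$ be a weak*-closed $\cl D$-bimodule and let
$T$ be positivity preserving. Suppose that $QTP=0$ for all projections
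$P,Q\in\cl D$ with $Q\,\cl UP=\{0\}$. Then $T\in\cl U$.
\end{lemma}

\noindent\textit{Proof. } Let $\omega$ be a weak*-continuous functional
annihilating $\cl U$. By the Hahn--Banach theorem, it suffices to prove that
$\omega(T)=0$. Write $\omega(S)=((S\otimes I)\xi,\eta)$ with
$\xi,\eta\in\cl H\otimes\ell^2=L^2(X,m;\ell^2)$, and put
$$
h(x)=1+\|\xi(x)\|+\|\eta(x)\|,\qquad u=\xi/h,\qquad v=\eta/h.
$$
Then $h\in\cl H$, and $u,v$ take values in the unit ball of $\ell^2$. Define
contractions $V,W:\cl H\to\cl H\otimes\ell^2$ by $Vf=fu$ and $Wf=fv$, and
let $\Theta(S)=W^*(S\otimes I)V$. We have
$$
(\Theta(S)Ah,Bh)=\omega(B^*SA)\qquad (A,B\in\cl D,\ S\in\cl B(\cl H)).
$$
Since $\cl Dh$ contains all bounded functions, it is dense in $\cl H$.
Hence $\Theta$ vanishes on $\cl U$.

Fix $\eps>0$. As $\ell^2$ is separable, $X$ has a countable measurable
partition $\{\alpha_i\}$ such that $u$ and $v$ stay within $\eps$ of
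constants $u_i$ and $v_i$, of norm at most one, on each $\alpha_i$. Let
$\Theta_{\eps}$ be defined like $\Theta$, with these step functions in place
of $u$ and $v$. This changes $V$ and $W$ by at most $\eps$ in norm, so
\begin{equation}\label{eq_close}
\|\Theta(S)-\Theta_{\eps}(S)\|\leq 2\eps\|S\|\qquad (S\in\cl B(\cl H)).
\end{equation}
Moreover, with $P_i=P(\alpha_i)$ and $c_{ij}=(u_i,v_j)$,
\begin{equation}\label{eq_step}
(\Theta_{\eps}(S)f,g)=\sum_i\sum_j c_{ij}\,(SP_if,P_jg)
\qquad (f,g\in\cl H).
\end{equation}

Suppose that $P_jTP_i\neq 0$. By hypothesis there is a non-zero
$U\in P_j\,\cl UP_i\subseteq\cl U$. Now $\Theta(U)=0$, while
$\Theta_{\eps}(U)=c_{ij}U$ by (\ref{eq_step}). Thus (\ref{eq_close}) gives
$|c_{ij}|\leq 2\eps$.

The numbers $(TP_ih,P_jh)$ are non-negative and add up to $(Th,h)$, and we
have just seen that $|c_{ij}|\leq 2\eps$ for each one that is not zero. By
(\ref{eq_step}), $|(\Theta_{\eps}(T)h,h)|\leq 2\eps(Th,h)$. Using
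(\ref{eq_close}) once more, we obtain
$$
|\omega(T)|=|(\Theta(T)h,h)|\leq 4\eps\|T\|\,\|h\|^2 .
$$
Since $h$ does not depend on $\eps$, it follows that $\omega(T)=0$. \prend

\begin{lemma}\label{l_diag}
If $\cl L$ is a set of projections in $\cl D$, then $\cl L'=\Pos\cl L'$.
\end{lemma}

\noindent\textit{Proof. } The linear span $\cl R$ of the positivity
preserving operators in $\cl L'$ is a *-algebra containing $\cl D$. Let
$C\in\cl B(\cl H)$ be the conditional expectation with respect to the
$\sigma$-algebra $\mathfrak{S}=\{\alpha : P(\alpha)\in\cl L''\}$. It is
positivity preserving and commutes with $\cl L$, so $C\in\cl R$.

If $S\in\cl R'$, then $S$ commutes with $\cl D$, and so is multiplication by
a bounded function $s$. It also commutes with $C$, whence
$s=SC1=CS1=Cs$. Thus $s$ is $\mathfrak{S}$-measurable, and $S\in\cl L''$. We
have shown that $\cl R'\subseteq\cl L''$. By the bicommutant theorem,
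$\Pos\cl L'=\cl R''\supseteq\cl L'$. The reverse inclusion is clear. \prend

\begin{lemma}\label{l_alg}
If $\cl L$ is a union of $n$ chains of projections in $\cl D$, then
$\Alg\cl L=\Pos(\Alg\cl L)$.
\end{lemma}

\noindent\textit{Proof. } We use induction on $n$. For $n=0$ the set
$\cl L$ is empty and $\Alg\cl L=\cl L'$, so Lemma \ref{l_diag} applies. Let
$n\geq 1$ and $\cl A=\Alg\cl L$. We first show that
\begin{equation}\label{eq_corner}
E\cl AE^{\perp}\subseteq\Pos\cl A\qquad (E\in\cl L).
\end{equation}
Let $\cl N$ be one of the $n$ chains which contains $E$, and let $\cl L_0$
be the union of the other $n-1$. If $S\in\Alg\cl L_0$, then $ESE^{\perp}$
belongs to $\Alg\cl L_0$ because $E$ commutes with $\cl L_0$. It also
belongs to $\Alg\cl N$, because each $F\in\cl N$ satisfies $F^{\perp}E=0$ or
$E^{\perp}F=0$. Thus the weak*-continuous map $S\mapsto ESE^{\perp}$ sends
the positivity preserving operators in $\Alg\cl L_0$ to positivity
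preserving operators in $\cl A$. By the inductive hypothesis it sends all of
$\Alg\cl L_0$ into $\Pos\cl A$. Since $\cl A\subseteq\Alg\cl L_0$, this
proves (\ref{eq_corner}).

For $E\in\cl L$, put $\pi_E(S)=ESE+E^{\perp}SE^{\perp}$. The maps $\pi_E$
are commuting contractions which leave $\cl A$ invariant, and
$$
S-\pi_E(S)=ESE^{\perp}\in\Pos\cl A\qquad (S\in\cl A).
$$
Let $T\in\cl A$ and, for each finite set $\cl F\subseteq\cl L$, let
$T_{\cl F}=(\prod_{E\in\cl F}\pi_E)(T)$. Then $\|T_{\cl F}\|\leq\|T\|$,
$T_{\cl F}\in\cl F'$ and $T-T_{\cl F}\in\Pos\cl A$. A weak* cluster point
$T_0$ of the net $(T_{\cl F})$ therefore satisfies $T_0\in\cl L'$ and
$T-T_0\in\Pos\cl A$. By Lemma \ref{l_diag},
$T_0\in\Pos\cl L'\subseteq\Pos\cl A$, and so $T\in\Pos\cl A$. \prend

\noindent\textit{Proof of Theorem \ref{th_main}. } Let $\cl U$ be a
$\cl D_2,\cl D_1$-bimodule and let $\Sigma$ be as in (\ref{eq_fw}). The
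range of each $\varphi(E)$ is invariant under $\cl D_2$, so
$\varphi(E)\in\cl D_2$. We may also assume that $\Sigma\subseteq\cl D_1$.
Indeed, the projection $\hat E$ onto the closed span of $\cl D_1E\cl H_1$
lies in $\cl D_1$, increases with $E$, and satisfies $\hat E\geq E$ and
$\varphi(\hat E)=\varphi(E)$. So (\ref{eq_fw}) remains true when each $E$ is
replaced by $\hat E$.

Represent the masa $\cl D=\cl D_1\oplus\cl D_2$ on
$\cl H=\cl H_1\oplus\cl H_2$ as the multiplication algebra of a probability
space. Let $I_1,I_2\in\cl D$ be the projections onto the two summands, and
identify $\cl B(\cl H_1,\cl H_2)$ with $I_2\cl B(\cl H)I_1$. Then $\cl U$ is
a weak*-closed $\cl D$-bimodule. The set
$\cl L=\{E\oplus\varphi(E) : E\in\Sigma\}$ is a union of $n$ chains in
$\cl D$, and (\ref{eq_fw}) says that
$$
\Mmax(\varphi)=I_2(\Alg\cl L)I_1 .
$$
By Lemma \ref{l_alg}, $\Mmax(\varphi)$ is the weak*-closed span of its
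positivity preserving elements. Let $T$ be one of them. If $P=P_1\oplus P_2$
and $Q=Q_1\oplus Q_2$ are projections in $\cl D$ with $Q\,\cl UP=\{0\}$, then
$Q_2\varphi(P_1)=0$, and so $QTP=Q_2TP_1=0$. Lemma \ref{l_pos} now gives
$T\in\cl U$. Hence $\Mmax(\varphi)\subseteq\cl U$, and the opposite
inclusion holds because $\varphi=\Map\cl U$. \prend

\noindent\textbf{Remarks (i)} The nests of Definition \ref{d_fw} were not
required to lie in the masas over which $\cl U$ is a bimodule. Nor did we
use that they commute with each other.

\smallskip

\noindent\textbf{(ii)} It is asked in \cite{t} whether a two by two matrix
algebra can be used to reduce the bimodule theorem to the case of lattices.
The last proof is a reduction of this kind, with the lattice case taken in
the form of Lemma \ref{l_alg}.

\smallskip

\noindent\textbf{(iii)} Separability served only to represent $\cl D$ on a
probability space, and it can be dropped. Given a weak*-continuous
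functional $\omega$ on $\cl B(\cl H)$ annihilating $\cl U$, choose a
countably decomposable projection $G\in\cl D$ with $\omega(S)=\omega(GSG)$
for all $S$. The masa $\cl DG$ on $G\cl H$ is the multiplication algebra of
a probability space. Applying the lemmas to $\cl LG$ and $G\,\cl UG$ as
above, we get $GTG\in\cl U$, and hence $\omega(T)=0$, for every
$T\in\Mmax(\varphi)$.

\noindent 2020 Mathematics Subject Classification: Primary 47L05; Secondary
47L35

\end{document}
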